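\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\hmod}{/\!\!/}

\title[Motivic Mahowald invariants of $\eta^i$ and $2^i$]{A short computation of the motivic Mahowald invariants of $\eta^i$ and $2^i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Over $\operatorname{Spec}(\C)$, Quigley identified the motivic Mahowald invariants of the powers of $\eta$ with Andrews' $w_1$-periodic families, and those of the powers of $2$ with Adams' $v_1$-periodic families. We give a short proof of both theorems. The homotopy groups of the cofiber of $\eta$ have a vanishing line, and along this line they are cyclic. This determines the Mahowald invariant of $\eta^i$ up to a $2$-adic scalar, and a calculation over the classical algebra $A(1)$ shows that the scalar is odd. The theorem for $2^i$ is then deduced from the theorem for $\eta^i$.

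\section{Introduction}

Lin's Theorem presents the $2$-complete sphere as the limit of the spectra $\Sigma\mathbb{R}P^\infty_{-N}$ \cite{LDMA80}. A nonzero stable homotopy class therefore first becomes visible on a particular cell, and the coset seen on that cell is its Mahowald invariant. The basic example is due to Mahowald and Ravenel \cite{MR93}: the invariants of the powers of $2$ contain the $v_1$-periodic classes of Adams \cite{Ada66}. Guillou and Isaksen later recovered this from the $C_2$-equivariant Adams spectral sequence \cite{GI20}.

The motivic stable stems over $\C$ have a second kind of periodicity. The Hopf map $\eta$ is not nilpotent there, and Andrews \cite{And18} used a self-map $w_1^4$ of its cofiber $C\eta$ to build families parallel to those of Adams. Quigley \cite{Qui19} defined a motivic Mahowald invariant $M(-)$ by means of Gregersen's version of Lin's Theorem \cite{Gre12,GR23}. His main result is that
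\[
M(\eta^{4k+b})\ni
\begin{cases}
w_1^{4k}\,\nu^b & b=1,2,3,\quad k\ge 0,\\
w_1^{4(k-1)}\,\eta^2\eta_4 & b=0,\quad k\geq 1.
\end{cases}
\]
He also proved the motivic form of the Mahowald--Ravenel theorem. His argument computes the Tate constructions of $kq$ and of a new spectrum $wko$, which is obtained from the Gheorghe--Wang--Xu equivalence \cite{GWX21}. It then passes through a chain of approximate invariants, using an induction on May spectral sequence names.

We prove both results directly, as Theorems \ref{thm:eta} and \ref{thm:two}. The motivic stunted projective spectra are built from shifted copies of $C\eta$. A vanishing line for $C\eta$ pushes $\eta^i$ down to one of these copies, where it lies in a cyclic group whose generator gives Andrews' class. So $\eta^i$ is a scalar multiple of Andrews' class on the expected cell. The image of $\eta^i$ in a classical $\Ext$ group is nonzero, so the scalar is odd, and since $2\eta=0$ it can be taken to be $1$. The argument needs no Tate constructions, $C\tau$-modules or approximate invariants. We assume neither the results of \cite{Qui19} nor the Mahowald--Ravenel theorem.

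The tools come from earlier work. The identification of classical $\Ext$ with the Chow degree zero part of motivic $\Ext$ is due to Isaksen \cite[Section 2.1.3]{Isa14}. Andrews detects his families with a related map, and Quigley uses the identification in his induction step. Andrews and Miller \cite{AM17} transported Adams' vanishing line to the motivic setting, and the filtration in Section \ref{sec:ceta} is a variant of their method. Lemma \ref{lem:moore} is a form of Adams' approximation theorem \cite{Ada66b}, and Lemma \ref{lem:proj} uses the filtration of \cite{LDMA80,DM84}. Grouping the cells in blocks follows \cite{MR93,Qui19}. What we add is the cyclicity statement in Proposition \ref{prop:cyclic} and the observation that it reduces the theorem to a question of parity.

\subsection{Outline}
Section \ref{sec:background} contains the definitions and the results that we quote. Section \ref{sec:ext} consists of two calculations over the classical Steenrod algebra. In Section \ref{sec:ceta} we study the homotopy of $C\eta$ along its vanishing line, and in Section \ref{sec:main} we compute the Mahowald invariants.

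\section{Definitions and background}\label{sec:background}

\subsection{Background from motivic homotopy theory}
All motivic spectra are over $\C$, and all spectra are $2$-completed. It is convenient to regrade homotopy groups by setting
\[
\pi_{c;d}Z:=\pi_{2c+d,\,c+d}Z .
\]
Thus $\pi_{s,w}$ has $c=s-w$ and $d=2w-s$. For example, $\eta\in\pi_{0;1}$ and $\nu\in\pi_{1;1}$. By Morel's theorems \cite{Mor12}, $\pi_{c;d}S^{0,0}=0$ for $c<0$, and $\pi_{k,k}S^{0,0}=\Z/2\{\eta^k\}$ for $k\geq1$.

The dual motivic Steenrod algebra \cite{Voe03,DI10} is
\[
\F_2[\tau][\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_r^2=\tau\xi_{r+1}),
\]
with $|\tau|=(0,-1)$, $|\tau_r|=(2^{r+1}-1,2^r-1)$, $|\xi_r|=(2^{r+1}-2,2^r-1)$ and
\[
\Delta\xi_r=\sum_{l=0}^r\xi_{r-l}^{2^l}\otimes\xi_l,\qquad
\Delta\tau_r=\tau_r\otimes1+\sum_{l=0}^r\xi_{r-l}^{2^l}\otimes\tau_l .
\]
The motivic Adams spectral sequence of a finite cell complex converges strongly to its $2$-complete homotopy groups \cite{DI10,HKO11}. The class $[\tau_0]$ detects $2$.

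Let $\underline L^\infty_{-N}$ be the Thom spectrum of $-N$ times the tautological line bundle on $B\mu_2$, and put $X_{2N-1}=\Sigma^{1,0}\underline L^\infty_{-N}$. The fiber of $X_{2N-1}\to X_{2N-3}$ is
\begin{equation}\label{eq:wedge}
S^{-2N+1,-N}\vee S^{-2N+2,-N+1}.
\end{equation}
Let $X_{2N-2}$ be the result of collapsing the first of these spheres in $X_{2N-1}$. Then $X_r$ has one cell $S^{k,\lfloor k/2\rfloor}$ for each $k\geq-r$. We write $e_r$ for the inclusion of its bottom cell, whose cofiber is $X_{r-1}$.

\begin{thm}[\cite{Voe03,Gre12,GR23}]\label{thm:lin}
The cohomology of $X_r$ is free over $\F_2[\tau]$ on classes $x_k$ dual to the cells, and
\[
\Sq^{2l}x_{2k}=\binom{k-1}{l}x_{2k+2l},\qquad \Sq^2x_{2k+1}=k\,x_{2k+3}.
\]
There are compatible maps $\iota\colon S^{0,0}\to X_r$ with $\iota^*x_0=1$ for $r\geq0$. They induce a $\pi_{**}$-isomorphism from $S^{0,0}$ to $\operatorname{holim}_r X_r$.
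\end{thm}

In the usual notation, $x_{2k}=\Sigma^{1,0}uv^{k-1}$ and $x_{2k+1}=\Sigma^{1,0}v^k$.

\subsection{Definition of the motivic Mahowald invariant}

\begin{defin}[\cite{Qui19}]
For $0\neq\theta\in\pi_{**}S^{0,0}$, let $r$ be least such that $\iota\theta\neq0$ in $\pi_{**}X_r$. Then $M(\theta)$ is the set of classes $x$ with $e_rx=\iota\theta$.
\end{defin}

Quigley phrases this in terms of lifts to the wedge \eqref{eq:wedge}, using the higher sphere when it is needed and the lower one otherwise. These are the cases $r=2N-2$ and $r=2N-1$. Since $e_r$ becomes null in $X_{r-1}$, we have
\begin{equation}\label{eq:criterion}
\iota\theta=e_rx\neq0\ \text{ in }\pi_{**}X_r\quad\Longrightarrow\quad x\in M(\theta).
\end{equation}

\subsection{Periodic families}
Three numerical functions will be used throughout:
\[
\begin{array}{c|cccc}
i&4k&4k+1&4k+2&4k+3\\ \hline
\psi(i)&8k&8k+1&8k+2&8k+4\\
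m(i)&8k&8k+2&8k+2&8k+4\\
n(i)&8k-1&8k+1&8k+2&8k+3
\end{array}
\]
The functions $\psi$ and $n$ are strictly increasing, $m(i)$ is the least even number $\geq\psi(i)$, and $2i-2\leq\psi(i)\le m(i)\leq2i$.

From now on $A$ is the \emph{classical} Steenrod algebra, and $h_0,h_1,\dots$ are the classical classes unless we say otherwise. We write $\Ext_A^{c,f}(M)$ for the part of $\Ext_A(M,\F_2)$ in \emph{stem} $c$ and \emph{filtration} $f$, and likewise over $A(1)$.

\begin{thm}[{\cite{Ada66,Ada66b}; see \cite[Section 3.4]{Rav86}}]\label{thm:adams}
We have $\Ext_A^{c,f}(\F_2)=0$ for $0<c<n(f)$. Define $\bar b_i\in\Ext_A^{n(i),i}(\F_2)$ by
\[
\bar b_1=h_1,\quad \bar b_2=h_1^2,\quad \bar b_3=h_1^3,\quad \bar b_4=h_0^3h_3,\quad
\bar b_{i+4}=\langle h_3,h_0^4,\bar b_i\rangle .
\]
These Massey products have no indeterminacy, and $\bar b_i$ detects a nonzero class $b_i^{cl}\in\pi_{n(i)}S^0$.
\end{thm}

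The $b_i^{cl}$ are Adams' $v_1$-periodic classes. By the vanishing line, $b_i^{cl}$ is the only class detected by $\bar b_i$.

Let $j\colon S^{0,0}\to C\eta$ and $p\colon C\eta\to S^{2,1}$ be the inclusion and the pinch map. Andrews \cite{And18} constructs a map
\[
w=w_1^4\colon\Sigma^{20,12}C\eta\to C\eta\qquad\text{with}\qquad pwj=\eta^2\eta_4 ,
\]
where $\eta^2\eta_4$ is detected by the motivic class $h_1^3h_4$. This is the only property of $w$ that we use. Put $t_0=j$. For $b=1,2,3$, use $\eta\nu=0$ to choose $t_b\in\pi_{b+1;b}C\eta$ with $pt_b=\nu^b$. For $i=4k+b\geq1$ with $0\leq b\leq3$, Andrews' $w_1$-periodic class is
\[
a_i:=p\,w^kt_b\in\pi_{n(i);i}S^{0,0}.
\]

\subsection{The detection map}
The \emph{Chow degree} of a bidegree $(t,w)$ is $t-2w$. The generators $\xi_r$, $\tau_r$ and $\tau$ have Chow degrees $0$, $1$ and $2$.

Let $Z$ be a bounded below cell spectrum of finite type whose homology is free over $\F_2[\tau]$ on classes of Chow degrees $0$ and $1$. The motivic cobar complex of $Z$ then lies in nonnegative Chow degrees. Its Chow degree zero part involves only the $\xi_r$. Graded by weight, that part is the classical cobar complex for the $A$-module
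\[
\Phi Z:=\bigoplus_k H^{2k,k}Z,
\]
on which $\Sq^l$ acts as the motivic $\Sq^{2l}$.

A class of Adams filtration $f$ contributing to $\pi_{c;d}Z$ has Chow degree $f-d$. So in degree $(c;d)$ the Adams $E_2$-page vanishes for $f<d$ and equals $\Ext_A^{c,d}(\Phi Z)$ for $f=d$. No differential hits the latter group, since its source would lie in degree $(c+1;d-1)$ and filtration at most $d-2$. We obtain a natural edge homomorphism
\[
\delta\colon\pi_{c;d}Z\longrightarrow\Ext_A^{c,d}(\Phi Z).
\]
It respects products and composites, because the Adams spectral sequence does. The motivic class $h_{l+1}=[\xi_1^{2^l}]$ corresponds to the classical $h_l$, so
\[
\delta(\eta)=h_0,\qquad\delta(\nu)=h_1,\qquad\delta(pwj)=h_0^3h_3 .
\]

Two modules will matter. The first is $V:=\Phi C\eta$, the cohomology of the mod $2$ Moore spectrum. We keep the names $j$ and $p$ for the induced maps on $\Ext$. The second is
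\[
P_r:=\Phi X_{2r}\cong H^*(\Sigma\mathbb RP^\infty_{-r-1}),
\]
which has a basis $\{y_k: k\geq-r\}$ with $\Sq^ly_k=\binom{k-1}{l}y_{k+l}$. The class $\delta(\iota)$ is the map $P_r\to\F_2$ sending $y_0$ to $1$, and we call it $\iota$ as well.

\section{Computations in classical $\Ext$}\label{sec:ext}

We start from the familiar ring \cite[Section 3.1]{Rav86}
\begin{equation}\label{eq:ko}
\Ext_{A(1)}(\F_2)=\F_2[h_0,h_1,\alpha,\beta]/(h_0h_1,\ h_1^3,\ h_1\alpha,\ \alpha^2-h_0^2\beta),
\end{equation}
where $\alpha$ and $\beta$ have degrees $(c,f)=(4,3)$ and $(8,4)$. It vanishes for $c>\psi(f)$, and $h_0$ acts injectively on the stems divisible by $4$.

\subsection{The Moore spectrum}
The cokernel of $h_0$ on \eqref{eq:ko} is $\F_2[\beta]\{1,h_1,h_1^2,\alpha\}$ and its kernel is $\F_2[\beta]\{h_1,h_1^2\}$. Hence $\Ext_{A(1)}(V)$ is free over $\F_2[\beta]$ on six classes, in degrees
\[
(0,0),\ (1,1),\ (2,2),\ (4,3),\ (2,1),\ (3,2).
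\]
The first three are $j$, $h_1j$ and $h_1^2j$. In particular, $\Ext^{c,f}_{A(1)}(V)$ has order at most two, and it is zero unless $\psi(f)\leq c\leq2f$.

\begin{lem}\label{lem:moore}
The restriction $\Ext_A^{c,f}(V)\to\Ext_{A(1)}^{c,f}(V)$ is injective for $c\leq2f$. Consequently $\Ext_A^{c,f}(V)$ is zero for $c<\psi(f)$, and has order at most two for $c\leq2f$.
\end{lem}

\begin{proof}
Let $I$ be the kernel of $A\hmod A(1)\to\F_2$. By change of rings, each module $M$ gives an exact sequence
\[
\Ext_A^{c+1,f-1}(I\otimes M)\to\Ext_A^{c,f}(M)\to\Ext_{A(1)}^{c,f}(M).
\]
Below degree $7$, the module $I$ has basis $\Sq^4$, $\Sq^2\Sq^4$. So $I/I_{\geq7}=\Sigma^4U$, where $U$ is the two-dimensional module with basis $1,\Sq^2$. When we filter $I$ by degree, a basis element of degree $k$ contributes $\Ext_A^{c+1-k,f-1}(M)$ to the left-hand group.

First we show that $\Ext_A^{c,f}(U\otimes V)=0$ for $c<2f$. Since $U=A(1)\hmod E(Q_0,Q_1)$, we have
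\[
\Ext_{A(1)}(U\otimes V)=\Ext_{E(Q_1)}(\F_2)=\F_2[v_1],
\]
which lies on the line $c=2f$. For $k\geq4$ and $c<2f$ we have $c+1-k<2(f-1)$. So the left-hand group vanishes by induction on $f$, and the claim follows.

Now take $M=V$ and $c\leq2f$, and again induct on $f$. The quotient $\Sigma^4U$ contributes $\Ext_A^{c-3,f-1}(U\otimes V)$, which is zero because $c-3<2(f-1)$. For $k\geq7$ we have $c+1-k\leq2f-6<\psi(f-1)$, so these contributions vanish by the inductive hypothesis. The left-hand group is therefore zero.
\end{proof}

\subsection{Stunted projective spectra}

\begin{lem}\label{lem:proj}
Let $i\geq1$ and $r=\psi(i)$. Then $h_0^i\iota\neq0$ in $\Ext_{A(1)}^{0,i}(P_r)$, and $\Ext_{A(1)}^{1,f}(P_r)=0$ for $f<i$.
\end{lem}

\begin{proof}
All $\Ext$ groups in this proof are over $A(1)$. Choose $N\geq r+2$ divisible by $4$. The class $y_{1-N}$ spans an $A(1)$-submodule of $P_N$; let $R$ be the quotient.

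The kernel of $P_N\to R$ and the cokernel of $P_r\to P_N$ are finite and concentrated in degrees less than $-r$. Since \eqref{eq:ko} vanishes for $c>\psi(f)$, their $\Ext^{c,f}$ is zero whenever $c\geq0$ and $f\leq i$. The long exact sequences now show that $\Ext^{c,f}(R)\to\Ext^{c,f}(P_r)$ is injective for $(c,f)=(0,i)$, and bijective for $c=1$ and $f<i$. It is enough, then, to prove the lemma with $R$ in place of $P_r$.

Let $R_l\subset R$ be spanned by the blocks $\{y_{4k},y_{4k+2},y_{4k+3},y_{4k+5}\}$ with $-N\le 4k\leq4l$. The formula for the squares shows that $R_l$ is a submodule and that $R_l/R_{l-1}\cong\Sigma^{4l}A(1)\hmod A(0)$. The $\Ext$ of this quotient is a single $h_0$-tower in stem $4l$. All these stems are even, so every connecting map vanishes. Thus $\Ext(R)$ is zero in stem $1$, and in stem $0$ it is an infinite $h_0$-tower on $\iota$.
\end{proof}

\begin{prop}\label{prop:nonzero}
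For $i\geq1$, the class $h_0^i\iota$ is nonzero in $\Ext_A^{0,i}(P_{n(i)})$.
\end{prop}

\begin{proof}
Put $r=\psi(i)$. If $i\equiv1,2\pmod4$, then $n(i)=r$ and Lemma \ref{lem:proj} applies. Otherwise $n(i)=r-1$ and $4$ divides $r$.

Suppose in that case that $h_0^i\iota$ vanishes for $P_{r-1}$. Then for $P_r$ it is the image of a class $x\in\Ext_A^{r,i}(\F_2)$ on the bottom cell. By Theorem \ref{thm:adams}, a power of $h_0$ kills $x$. Since $h_0$ acts injectively on stem $r$ of \eqref{eq:ko}, the restriction of $x$ to $A(1)$ is zero. This contradicts Lemma \ref{lem:proj}.
\end{proof}

\section{The homotopy of $C\eta$ along its vanishing line}\label{sec:ceta}

For $i=4k+b\ge0$ with $0\le b\le 3$, define $z_i\in\pi_{m(i);i}C\eta$ by
\[
z_i=w^kt_b\quad(b\neq2),\qquad z_i=j\,a_i\quad(b=2).
\]

\begin{lem}\label{lem:gens}
The classes $\delta(z_i)$ and $h_1\delta(z_{4k})$ are nonzero. They therefore generate $\Ext_A^{m(i),i}(V)$ and $\Ext_A^{8k+1,4k+1}(V)$, respectively.
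\end{lem}

\begin{proof}
Let $\delta'$ be $\delta$ followed by restriction to $A(1)$. Regarding $w$ as a homotopy class of the endomorphism spectrum of $C\eta$, we get $\delta'(w)\in\Ext_{A(1)}^{8,4}(V,V)$.

Since $p\delta(wj)=h_0^3h_3\neq0$, Lemma \ref{lem:moore} gives $\delta'(wj)=\beta j$. So $\delta'(w)-\beta\cdot\mathrm{id}$ vanishes on the bottom cell, and hence comes from $\Ext_{A(1)}^{9,4}(V)=0$. It follows that $\delta'(w^kt_b)=\beta^k\delta'(t_b)$.

For $b=0$ this class is $\beta^kj$, and $h_1\beta^kj\neq0$. For $b=1,3$ we have $p\delta(t_b)=h_1^b\neq0$, so $\delta'(t_b)\neq0$ by Lemma \ref{lem:moore}, and $\beta$ acts injectively. For $b=2$ we have $\delta'(z_i)=\beta^kh_1^2j\neq0$. The last assertion follows from Lemma \ref{lem:moore}.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $i\geq1$. Then $\pi_{c;i}C\eta=0$ for $c<\psi(i)$, and $\pi_{m(i);i}C\eta$ is generated by $z_i$ as a $\Z_2$-module.
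\end{prop}

\begin{proof}
Give the dual motivic Steenrod algebra the increasing multiplicative filtration in which $\tau_r$ has filtration $r+1$, while $\tau$ and the $\xi_r$ have filtration $0$. In the associated graded Hopf algebra, the $\tau_r$ are exterior and primitive, and the coproduct of the $\xi_r$ is unchanged. The coaction on the homology of $C\eta$ involves only $\xi_1$. Filtering the cobar complex, which is finite in each tridegree, therefore gives a spectral sequence
\[
\Ext_A(V)\otimes\F_2[\tau,q_0,q_1,\dots]\Longrightarrow\text{the motivic Adams $E_2$-page of }C\eta,
\]
where $q_r=[\tau_r]$. It is a module over the corresponding spectral sequence for the sphere. The classes of $\Ext_A(V)$ and the class $q_0$ are permanent cycles, and the formula for $\Delta\tau_2$ gives $d_1q_2=h_1q_1$.

In the grading $(c;d)$, the group $\Ext_A^{c,f}(V)$ lies in degree $(c;f)$, the class $q_r$ in degree $(2^r-1;0)$, and $\tau$ in degree $(1;-2)$. Consider a nonzero monomial $x\,\tau^eq_{r_1}\cdots q_{r_s}$ of degree $(c;i)$. The class $x$ has filtration $i+2e$, so Lemma \ref{lem:moore} gives
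\[
c\ \geq\ \psi(i+2e)+e+\sum_l(2^{r_l}-1).
\]
In particular $c\geq\psi(i)$, which proves the vanishing statement.

Now let $c=m(i)$. If $i\not\equiv1\pmod4$, then $c=\psi(i)$. By the inequality and Lemma \ref{lem:gens}, the only monomials are the $\delta(z_i)q_0^l$. If $i=4k+1$, then $c=\psi(i)+1$, and there are also the monomials
\[
h_1\delta(z_{4k})\,q_1q_0^l=d_1\bigl(\delta(z_{4k})\,q_2q_0^l\bigr),
\]
which are boundaries.

In either case, the Adams $E_2$-page in degree $(m(i);i)$ and filtration $i+l$ is spanned by $q_0^l\delta(z_i)$, and this class represents $2^lz_i$. Given an element of $\pi_{m(i);i}C\eta$, we may thus subtract $2^lz_i$ when necessary, for $l=0,1,\dots$, to raise its Adams filtration indefinitely. By convergence, the element is a $\Z_2$-multiple of $z_i$.
\end{proof}

\section{Motivic Mahowald invariants of $\eta^i$ and $2^i$}\label{sec:main}

\subsection{Blocks of four cells}
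For even $l\geq0$, let $B_l$ be the fiber of $X_{2l+1}\to X_{2l-3}$. It has cells in dimensions $-2l-1$, $-2l$, $-2l+1$ and $-2l+2$.

\begin{lem}\label{lem:block}
There is a cofiber sequence
\[
\Sigma^{-2l,-l}C\eta\xrightarrow{\ \gamma\ }B_l\xrightarrow{\ \rho\ }\Sigma^{-2l-1,-l-1}C\eta
\]
in which $\rho$ restricts to $j$ on the bottom cell. The image of $\gamma j$ in $X_{2l}$ is $e_{2l}$, and the image of $\gamma$ in $X_{2l-2}$ is $e_{2l-2}\,p$.
\end{lem}

\begin{proof}
By \eqref{eq:wedge}, $\Sigma^{2l,l}B_l$ is the cofiber of a map
\[
S^{0,0}\vee S^{1,1}\longrightarrow S^{-1,-1}\vee S^{0,0}.
\]
The component $S^{0,0}\to S^{-1,-1}$ is $\eta$, because $\Sq^2x_{-2l-1}\neq0$. The component $S^{1,1}\to S^{-1,-1}$ is $0$ or $\eta^2$. In the second case we make it zero by subtracting $\eta$ times the first column of the matrix from the second. This automorphism of the source commutes with the projection to $S^{1,1}$, so it does not affect the collapse of $B_l$ onto its top cell.

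The matrix is now triangular. Its other diagonal entry $S^{1,1}\to S^{0,0}$ is $\eta$, because $\Sq^2x_{-2l}\neq0$. Let $\gamma$ be the inclusion of the cofiber of this entry, and let $\rho$ be the quotient map. These maps have the stated properties.
\end{proof}

\subsection{Motivic Mahowald invariant of $\eta^i$}
We first match Andrews' classes with the Massey products that Quigley uses to name them.

\begin{lem}\label{lem:names}
For all $i\geq1$, we have $\delta(a_i)=\bar b_i$.
\end{lem}

\begin{proof}
This holds for $i\leq4$ by the values of $\delta$ given in Section \ref{sec:background}. Write $a_i=py$ with $y=w^kt_b$, so that $a_{i+4}=(pw)y$. The module $V$ is the extension classified by $h_0$. The class $\delta(pw)$ extends $h_0^3h_3$ over $V$, and $\delta(y)$ lifts $\delta(a_i)$ to $V$. Hence
\[
\delta(a_{i+4})\in\langle h_3h_0^3,h_0,\delta(a_i)\rangle\subset\langle h_3,h_0^4,\delta(a_i)\rangle,
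\]
and the lemma follows by induction.
\end{proof}

In motivic notation, with $g(-)=\langle h_4,h_1^4,-\rangle$, this says that $a_{4k+b}$ is detected by $g^k(h_2^b)$ for $b=1,2,3$, and that $a_{4k}$ is detected by $g^{k-1}(h_1^3h_4)$.

\begin{thm}\label{thm:eta}
Let $i\geq1$ and $n=n(i)$. For any choice of $w$ and of the lifts $t_b$,
\[
\iota\eta^i=e_{2n}\,a_i\neq0\quad\text{in }\pi_{i,i}X_{2n}.
\]
In particular, $a_i\in M(\eta^i)$.
\end{thm}

\begin{proof}
Put $m=m(i)$, and note that $\pi_{i,i}=\pi_{0;i}$. For even $l\geq0$, Lemma \ref{lem:block} gives an exact sequence
\[
\pi_{l;i}C\eta\xrightarrow{\ \gamma\ }\pi_{0;i}B_l\xrightarrow{\ \rho\ }\pi_{l;i+1}C\eta .
\]
If $l\leq m-2$, then $l<\psi(i)$, and both ends vanish by Proposition \ref{prop:cyclic}. Also $\pi_{0;i}X_{-3}=0$ by Morel's connectivity theorem, since every cell $S^{s,w}$ of $X_{-3}$ has $s-w\geq2$. Adding one block at a time, we find that $\pi_{0;i}X_{2m-3}=0$. So $\iota\eta^i\in\pi_{0;i}X_{2m+1}$ lifts to a class $x\in\pi_{0;i}B_m$.

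We may assume that $\rho x=0$. Indeed, if $i\not\equiv1\pmod4$, then $m<\psi(i+1)$ and the target of $\rho$ is zero. If $i\equiv1\pmod4$, then $m=m(i+1)$ and the target is generated by $z_{i+1}=ja_{i+1}$. This generator is the image under $\rho$ of the class $a_{i+1}$ on the bottom cell of $B_m$. We subtract a suitable multiple of that class from $x$, which does not change the image of $x$ in $X_{2m}$.

Proposition \ref{prop:cyclic} now gives $x=\lambda\,\gamma z_i$ for some $\lambda\in\Z_2$. If $i\equiv2\pmod4$, then $n=m$ and $z_i=ja_i$. Otherwise $n=m-1$ and $pz_i=a_i$. In both cases, Lemma \ref{lem:block} shows that $\gamma z_i$ maps to $e_{2n}a_i$ in $X_{2n}$. Therefore
\[
\iota\eta^i=\lambda\,e_{2n}a_i\quad\text{in }\pi_{0;i}X_{2n}.
\]

Finally, $\delta(\iota\eta^i)=h_0^i\iota$ is nonzero by Proposition \ref{prop:nonzero}. So $\iota\eta^i\neq0$, and $\lambda$ is odd because $\delta$ takes values in an $\F_2$-vector space. Since $2\eta=0$, we get
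\[
e_{2n}a_i=\lambda^{-1}\iota\eta^i=\iota\eta^i .
\]
Now apply \eqref{eq:criterion}.
\end{proof}

\subsection{Motivic Mahowald invariant of $2^i$}
We need one more quoted result, due to Gheorghe and Isaksen \cite[Section 4]{GhI17}. Betti realization $\pi_{s,w}S^{0,0}\to\pi_sS^0$ is bijective for $2w-s\leq1$ and injective for $2w-s=2$. In particular, with $n=n(i)$, Adams' class $b_i^{cl}$ has a unique motivic lift
\[
b_i\in\pi_{n,\lceil n/2\rceil}S^{0,0}.
\]
For $i=4k+1,\dots,4k+4$, these lifts are the classes usually written $v_1^{4k}\eta$, $v_1^{4k}\tau\eta^2$, $v_1^{4k}\tau\eta^3$ and $v_1^{4k}8\sigma$.

\begin{thm}\label{thm:two}
For all $i\geq1$, we have $b_i\in M(2^i)$.
\end{thm}

\begin{proof}
Put $n=n(i)$. The realization of $X_r$ is $T_r=\Sigma\mathbb RP^\infty_{-r-1}$, whose cohomology is $P_r$. We keep the names $\iota$ and $e_r$ for the realized maps.

For a cell $S^{k,\lfloor k/2\rfloor}$, realization is bijective on $\pi_{s,0}$ for $s\geq0$ and injective for $s=-1$. By the five lemma, it is bijective on $\pi_{s,0}$, $s\geq0$, for every finite skeleton of $X_n$. Cells of dimension at least $3$ affect neither $\pi_{0,0}X_n$ nor $\pi_0T_n$, so these two groups are isomorphic. By \eqref{eq:criterion}, it remains to prove that
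\[
2^i\iota=e_nb_i^{cl}\neq0\quad\text{in }\pi_0T_n .
\]

Apply $\delta$ to Theorem \ref{thm:eta} and use Lemma \ref{lem:names}. This shows that $h_0^i\iota$ is the image of $\bar b_i$ on the bottom cell of $P_n$. So $2^i\iota-e_nb_i^{cl}$ has Adams filtration greater than $i$. We claim that $\Ext_A^{0,f}(P_n)=0$ for $f>i$. The submodule $P_0$ is filtered by the modules $\Sigma^{2l}V$ with $l\geq0$, which contribute nothing by Lemma \ref{lem:moore}. The remaining cells contribute $\Ext_A^{c,f}(\F_2)$ with $0<c\leq n<n(f)$, which is zero by Theorem \ref{thm:adams}. This proves the claim, and with it the equality.

For nontriviality, put $r=\psi(i)$. By Lemma \ref{lem:proj}, the class $h_0^i\iota$ is nonzero in the Adams spectral sequence of $ko\wedge T_r$, and no differential can hit it. So $2^i\iota\neq0$ in $ko_0T_r$, which finishes the proof if $n=r$. Otherwise $n=r-1$ and $4$ divides $r$. If $2^i\iota$ vanished in $\pi_0T_{r-1}$, then in $\pi_0T_r$ it would come from $\pi_rS^0$ on the bottom cell. That group is finite, so it maps trivially to the torsion-free group $\pi_rko$. This is a contradiction.
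\end{proof}

\begin{rem}
In the January 2018 version of \cite{Qui19}, the displayed theorems have the exponent $\lfloor i/4\rfloor$ also when $4$ divides $i$, and the factors of $\tau$ in $M(2^i)$ are not shown. The degrees force the exponent $i/4-1$ and these factors. Theorems \ref{thm:eta} and \ref{thm:two} agree with Quigley's later statement of his results in the introduction of \cite{Qui19b}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ada66} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{Ada66b} J.~F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 365--377.

\bibitem{And18} M.~J. Andrews, \emph{New families in the homotopy of the motivic sphere spectrum}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2711--2722.

\bibitem{AM17} M.~Andrews and H.~Miller, \emph{Inverting the Hopf map}, J. Topol. \textbf{10} (2017); arXiv:1710.08018.

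\bibitem{DM84} D.~M. Davis and M.~Mahowald, \emph{The spectrum $(P\wedge bo)_{-\infty}$}, Math. Proc. Cambridge Philos. Soc. \textbf{96} (1984), 85--93.

\bibitem{DI10} D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. \textbf{14} (2010), 967--1014.

\bibitem{GhI17} B.~Gheorghe and D.~C. Isaksen, \emph{The structure of motivic homotopy groups}, Bol. Soc. Mat. Mex. \textbf{23} (2017); arXiv:1505.01476.

\bibitem{GWX21} B.~Gheorghe, G.~Wang and Z.~Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. \textbf{226} (2021), 319--407.

\bibitem{Gre12} T.~Gregersen, \emph{A Singer construction in motivic homotopy theory}, Ph.D. thesis, University of Oslo, 2012.

\bibitem{GR23} T.~Gregersen and J.~Rognes, \emph{On the motivic Segal conjecture}, J. Topol. \textbf{16} (2023); arXiv:2302.12659.

\bibitem{GI20} B.~J. Guillou and D.~C. Isaksen, \emph{The Bredon--Landweber region in $C_2$-equivariant stable homotopy groups}, Doc. Math. \textbf{25} (2020); arXiv:1907.01539.

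\bibitem{HKO11} P.~Hu, I.~Kriz and K.~Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory \textbf{7} (2011), 573--596.

\bibitem{Isa14} D.~C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc. \textbf{262} (2019); arXiv:1407.8418.

\bibitem{LDMA80} W.~H. Lin, D.~M. Davis, M.~E. Mahowald and J.~F. Adams, \emph{Calculation of Lin's Ext groups}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 459--469.

\bibitem{MR93} M.~E. Mahowald and D.~C. Ravenel, \emph{The root invariant in homotopy theory}, Topology \textbf{32} (1993), 865--898.

\bibitem{Mor12} F.~Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{Qui19} J.~D. Quigley, \emph{The motivic Mahowald invariant}, Algebr. Geom. Topol. \textbf{19} (2019), 2485--2534; arXiv:1801.06035.

\bibitem{Qui19b} J.~D. Quigley, \emph{Motivic Mahowald invariants over general base fields}, arXiv:1905.03902.

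\bibitem{Rav86} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{Voe03} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\end{thebibliography}

\end{document}
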